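\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
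\newcommand{\re}{\operatorname{Re}}

\title{A short proof of well-posedness for coupled KdV-KdV systems\\ posed on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Li, Chen, Yang and Zhang that the problem
\[
\begin{cases}
u_t+v_x+uu_x+v_{xxx}=0,\\
v_t+u_x+(uv)_x+u_{xxx}=0,\\
(u,v)|_{t=0}=\varphi,\qquad (u,v,v_x)|_{x=0}=h,
\end{cases}\qquad x,t>0,
\]
is locally analytically well-posed, with uniqueness of mild solutions, for $s>-\frac34$ and compatible data $\varphi\in H^s\times H^s$, $h\in H^{\frac{s+1}3}\times H^{\frac{s+1}3}\times H^{\frac s3}$. The proof uses one formula for the boundary operator and one bilinear estimate, proved at a single regularity for all signs of the dispersion at once. No dispersive estimate is quoted. At $s=\frac12$ and $s=\frac32$ compatibility includes the usual integral condition at the corner, and we show that the theorem is false there if this condition is omitted.
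\end{abstract}

\tableofcontents

\section{Introduction}

The coupled KdV-KdV system is one of the models of Bona, Chen and Saut \cite{BCS02} for long water waves moving in both directions. This paper concerns its initial-boundary-value problem (IBVP) on the half line:
\begin{equation}\label{orig}
\begin{cases}
u_t+v_x+uu_x+v_{xxx}=0,\\
v_t+u_x+(uv)_x+u_{xxx}=0,\\
(u,v)|_{t=0}=\varphi,\qquad (u,v,v_x)|_{x=0}=h=(h_1,h_2,h_3),
\end{cases}\qquad x,t>0.
\end{equation}

We begin with the earlier work. Kenig, Ponce and Vega \cite{KPV96} solved the KdV equation in $H^s(\R)$, $s>-\frac34$, by iteration in the spaces of Bourgain \cite{Bou93}. Coupled systems on $\R$ are treated in \cite{AC08,YZ22}. On the half line, the Laplace transform method of Bona, Sun and Zhang \cite{BSZ02} and the boundary forcing method of Colliander and Kenig \cite{CK02} were brought to the same range in \cite{BSZ06} and \cite{Hol06}. Cavalcante \cite{Cav26} recently reached $s=-\frac34$ for the single equation. Himonas and Yan \cite{HY22} studied the Majda-Biello system, whose two dispersions have the same sign. The IBVP \eqref{orig}, in which the signs are opposite and the boundary conditions couple the two waves, was solved for $s>-\frac34$ by Li, Chen, Yang and Zhang \cite{LCYZ}. Theirs is the only earlier proof known to us, and our aim is to give a simpler one.

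As in \cite{LCYZ}, take $\frac14(u+v)$ and $\frac14(u-v)$ as unknowns and call them $w=(u,v)$ again. After an invertible linear change of the data, \eqref{orig} is the case $\beta=1$ of
\begin{equation}\label{ibvp}
w_t+Aw=\p_xQ(w,w)\quad(x,t>0),\qquad w|_{t=0}=\varphi,\qquad \gamma w=h.
\end{equation}
Here $A=J(\p_x^3+\beta\p_x)$ with $J=\operatorname{diag}(1,-1)$, the map $Q$ is symmetric and bilinear, and
\[
Q(w,w)=\big(-\tfrac32u^2-uv+\tfrac12v^2,\ \tfrac12u^2-uv-\tfrac32v^2\big),\qquad
Bw=(u,\,v,\,v_x-u_x),\qquad \gamma w=Bw|_{x=0}.
\]
The components $B_j$ of $B$ have orders $m_1=m_2=0$ and $m_3=1$. Sobolev spaces on an interval $I$ are spaces of restrictions with the quotient norm, and
\[
\cH^s_x(I)=H^s(I)\times H^s(I),\qquad
\cH^s_t(I)=H^{\frac{s+1}3}(I)\times H^{\frac{s+1}3}(I)\times H^{\frac s3}(I),\qquad \Omega_T=\R^+\times(0,T).
\]

\begin{defi}[Mild solutions \cite{BSZ04,LCYZ}]
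A \emph{strong solution} is a function $w\in C([0,T];\cH^3_x(\R^+))\cap C^1([0,T];\cH^0_x(\R^+))$ that satisfies the differential equation in \eqref{ibvp}. A function $w\in C([0,T];\cH_x^s(\R^+))$ with $w(0)=\varphi$ is a \emph{mild solution} of \eqref{ibvp} if it is the limit in this space of strong solutions $w_n$ such that $\gamma w_n\to h$ in $\cH^s_t(0,T)$.\footnote{Definition 1.1 of \cite{LCYZ} prints the third trace as $\p_xv_n$. We use the trace $\p_x(v_n-u_n)$ from the boundary condition, as does Section 6 of that paper.}
\end{defi}

The equation determines the time derivatives at $t=0$. For $3k\le s$ they are given by
\[
\varphi_0=\varphi,\qquad \varphi_{k}=-A\varphi_{k-1}+\sum_{l=0}^{k-1}\binom{k-1}l\p_xQ(\varphi_l,\varphi_{k-1-l}).
\]

\begin{defi}[Natural compatibility]
The data $(\varphi,h)\in\cH^s_x(\R^+)\times\cH_t^s(\R^+)$ are \emph{compatible} if, for $j=1,2,3$ and integers $k\geq0$,
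\begin{align}
&h_j^{(k)}(0)=(B_j\varphi_k)(0) &&\text{when } s>3k+m_j+\tfrac12,\label{c1}\\
&\chi_j(x):=h_j^{(k)}(x^3)-(B_j\varphi_k)(x)\in\cC:=L^2\big((0,1),\tfrac{dx}x\big) &&\text{when } s=3k+m_j+\tfrac12.\label{c2}
\end{align}
If no $k$ satisfies the equality in \eqref{c2}, we put $\chi_j=0$.
\end{defi}

\begin{defi}[Local well-posedness]\label{def-lwp}
The IBVP \eqref{ibvp} is \emph{locally analytically well-posed} in $\cH^s_x(\R^+)$ if for each $R>0$ there is $T=T(s,R)>0$ such that compatible data of norm at most $R$ have exactly one mild solution on $[0,T]$, and the solution map into $C([0,T];\cH^s_x(\R^+))$ is analytic. By this we mean that it is the restriction of a real analytic function of $(\varphi,h,\chi)$ on an open subset of $\cH^s_x(\R^+)\times\cH^s_t(\R^+)\times\cC^3$.
\end{defi}

\begin{thm}[Li--Chen--Yang--Zhang]\label{main}
For every $s>-\frac34$, the IBVP \eqref{ibvp} with $\beta=1$ is locally analytically well-posed in $\cH_x^s(\R^+)$.
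\end{thm}

\begin{rem}
For $s\le3$ the compatible triples $(\varphi,h,\chi)$ form a Banach space, so analyticity has its usual meaning. If moreover $s\ne\frac12,\frac32$, then $\chi=0$ and the definitions are those of \cite{LCYZ}. At $s=\frac12,\frac32$ that paper lists only \eqref{c1}, but it treats these two indices by interpolation, which produces \eqref{c2} as well. Appendix \ref{app} shows that under \eqref{c1} alone there may be no solution. Our proof also covers $s>3$, which is asserted but not worked out in \cite{LCYZ}.
\end{rem}

Put $\rho=\max\{\frac12,-s\}$. For $0<\beta\le 1$, the substitution $w\mapsto\beta w(\beta^{1/2}x,\beta^{3/2}t)$ takes the problem with parameter $1$ on $[0,\beta^{3/2}]$ to the problem with parameter $\beta$ on $[0,1]$. It preserves compatibility and is a bounded linear map of $(\varphi,h,\chi)$. Since $\|f(\ell\,\cdot)\|_{H^q}\le\ell^{\min\{q,0\}-1/2}\|f\|_{H^q}$ for $0<\ell\le1$, the new data have norm at most $\beta^{1/4}R$ in $\cH_x^{-\rho}\times\cH_t^{-\rho}$. Theorem \ref{main} therefore follows from the next statement.

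\begin{thm}\label{scaled}
Let $s>-\frac34$. There is $\eps=\eps(s)>0$ with the following property. For $0<\beta\le1$ and compatible data $(\varphi,h)\in\cH^s_x(\R^+)\times\cH^s_t(\R^+)$ with
\begin{equation}\label{small}
\|\varphi\|_{\cH_x^{-\rho}(\R^+)}+\|h\|_{\cH_t^{-\rho}(\R^+)}<\eps,
\end{equation}
the IBVP \eqref{ibvp} has exactly one mild solution in $C([0,1];\cH^s_x(\R^+))$, and the solution map is analytic.
\end{thm}

\section{Outline of the method}

\subsection{Key ingredients in the proof of Theorem \ref{scaled}}

We fix $\rho\in[\frac12,\frac34)$ as above, an integer $\bar s\ge\max\{3,s\}$, and
\[
\delta=\frac{3-4\rho}{60}\in\Big(0,\frac1{60}\Big].
\]
In the lemmas and propositions $s$ may be any index in $[-\rho,\bar s]$. Implicit constants never depend on $\beta$. We fix a real $\eta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, always as a function of $t$. With $\la x\ra=(1+x^2)^{1/2}$ and a sign $\alpha=\pm1$, put
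\[
p(\xi)=\xi^3-\beta\xi,\qquad L=L_\alpha=\la\tau-\alpha p(\xi)\ra,\qquad \mu=\la\tau\ra^{1/3},\qquad\Lambda=\mu+|\xi|,\qquad
\omega_s=\la\xi\ra^{-\rho}\Lambda^{s+\rho}.
\]
In a pair $(u,v)$, the sign is $+1$ for $u$ and $-1$ for $v$.

\begin{defi}
Let $b(\xi)=\frac12+\delta$ for $|\xi|\le1$ and $b(\xi)=\frac12-\delta$ for $|\xi|>1$. For tempered distributions on $\R^2$ set
\[
\|f\|_{X^s_\alpha}=\|\omega_sL_\alpha^{1/2+\delta}\wh f\|_{L^2},\qquad \|f\|_{Y^s_\alpha}=\|\omega_sL_\alpha^{b(\xi)}\wh f\|_{L^2},
\]
and let $X^s=X^s_+\times X^s_-$, $Y^s=Y^s_+\times Y^s_-$. The Banach space $Z^s$ consists of the $w\in Y^s$ whose restriction to $x>0$ satisfies
\[
w\in C_b\big(\R_t;\cH^s_x(\R^+)\big),\qquad w\in C_b\big([0,\infty)_x;H^{\frac{s+1}3}(\R)^2\big),\qquad w_x\in C_b\big([0,\infty)_x;H^{\frac s3}(\R)^2\big).
\]
Its norm is the sum of the four norms.
\end{defi}

Thus $\gamma:Z^s\to\cH^s_t(\R)$ is bounded. We will see that $Y^{-\rho}\subset C_b(\R_x;L^2_t)$, so all products below are pointwise products of locally square integrable functions. A distribution is \emph{causal} if it is supported in $t\ge0$. The space of causal elements of $\cH^s_t(\R)$ is denoted by $\tH^s$.

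We first solve the nonlinear equation on the whole line, and then add a causal correction that changes the boundary values by a prescribed amount $g$.

\begin{thm}[Construction of solutions]\label{constr}
There is $\eps_0>0$ such that to each $(\phi,g)\in\cH_x^{-\rho}(\R)\times\tH^{-\rho}$ of norm less than $\eps_0$ one can assign $W=W(\phi)$ and $w=w(\phi,g)$ with these properties.
\begin{itemize}
\item[(i)] $W_t+AW=\p_xQ(W,W)$ in $\R\times(-1,1)$, and $W(0)=\phi$.
\item[(ii)] $w_t+Aw=\p_xQ(w,w)$ in $\Omega_1$, $w(0)=\phi$ on $\R^+$, and $\gamma w=\gamma W+g$ on $(0,1)$.
\item[(iii)] Let $\nu\in\{-\rho,s,\bar s\}$. Restricted to those data that lie in $\cH_x^\nu(\R)\times\tH^\nu$, the map $(\phi,g)\mapsto(W,w)$ is real analytic into $(X^\nu\cap Z^\nu)\times Z^\nu$, and the norm of $(W,w)$ is $\ls\|\phi\|_{\cH^\nu_x}+\|g\|_{\cH^\nu_t}$.
\end{itemize}
\end{thm}

Theorem \ref{scaled} is the combination of the following two consequences.

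\begin{thm}[Existence]\label{exist}
Under the hypotheses of Theorem \ref{scaled}, with $\eps$ small, there is a mild solution on $[0,1]$ that depends analytically on the data.
\end{thm}

\begin{thm}[Uniqueness]\label{uniq}
Under the same hypotheses there is at most one mild solution on $[0,T]$, for each $T\le1$.
\end{thm}

The proofs rest on two linear propositions and a bilinear one. The operators in them are the same for all $s\in[-\rho,\bar s]$. They act on complex-valued functions and preserve real ones.

\begin{pro}\label{bdr}
There is a bounded linear operator $\cS:\tH^s\to Z^s$ such that $\cS g$ is causal, $(\p_t+A)\cS g=0$ in $\Omega_1$, and $\gamma\cS g=g$ on $(0,1)$.
\end{pro}

\begin{pro}\label{linuniq}
Let $y\in Z^{-\rho}$ satisfy $y_t+Ay=0$ in $\Omega_T$, $y(0)=0$ on $\R^+$, and $\gamma y=0$ on $(0,T)$. Then $y=0$ in $\Omega_T$.
\end{pro}

\begin{pro}\label{duh}
There is a bilinear operator $\cD$ with
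\begin{equation}\label{tame}
\|\cD(y,z)\|_{X^s\cap Z^s}\ls\|y\|_{Y^s}\|z\|_{Y^{-\rho}}+\|y\|_{Y^{-\rho}}\|z\|_{Y^s},
\end{equation}
such that $(\p_t+A)\cD(y,z)=\p_xQ(y,z)$ in $\R\times(-1,1)$ and $\cD(y,z)|_{t=0}=0$. If $z$ is causal, so is $\cD(y,z)$.
\end{pro}

\subsection{Relation to earlier proofs}

The proof in \cite{LCYZ} uses two extensions of each boundary operator: the cutoff of \cite{ET16} for $s>-\frac12$, and the construction of \cite{BSZ06} below that. It needs six bilinear inequalities, half of them in an auxiliary space with a temporal weight, and three more for persistence of regularity. Such auxiliary spaces also occur in \cite{Hol06,HY22}. The savings here are the following.

\begin{itemize}
\item All regularity above $-\rho$ is measured by the subadditive weight $\Lambda$. A bilinear estimate at the index $-\rho$ then gives \eqref{tame} for every $s$, and with it persistence of regularity.
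\item The trace of $w_x$ is controlled in an $L^2_\tau L^1_\xi$ norm, where the product estimate needed is Young's inequality. No bilinear estimate in a temporal Bourgain space is required.
\item On the line $\re\lambda=1$ the characteristic roots are uniformly separated. One formula then extends the decaying and the outgoing modes of both equations, at all frequencies.
\item The boundary correction is causal, so compatibility plays no part in the iteration. Strong solutions are compared with the constructed solution directly at the index $-\rho$, without a blow-up alternative or a nonlinear energy estimate.
\end{itemize}

Several of the tools are borrowed. The rational extension \eqref{ext} with a vanishing moment is due, for the decaying mode of $\p_t+\p_x^3$, to Cavalcante \cite{Cav26}. Here it is applied to all modes on a shifted line. The low frequency modification in $Y^s$ goes back to \cite{Bou93}, its use with $b<\frac12$ on the half line to \cite{CK02,Hol06}, and weights involving $|\tau|^{1/3}$ appear in the work of Faminskii \cite{Fam04}. The bilinear estimate is proved by the Cauchy-Schwarz method of \cite{KPV96}, organized by resonance and transversality as in \cite{Tao01}. Exponential weights in time and the reduction to causal data are classical for hyperbolic problems \cite{Kre70,RM74}. For the power series argument see \cite{BT06}, and for conditions like \eqref{c2} see \cite{LM72,Aud19}.

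\subsection{Outline of the remaining paper}

Section \ref{sec-pre} contains facts on Sobolev spaces and the trace estimates. Propositions \ref{bdr} and \ref{linuniq} are proved in Section \ref{sec-lin}, Proposition \ref{duh} in Section \ref{sec-bil}, and Theorems \ref{constr}--\ref{uniq} in Section \ref{sec-wp}. The appendix is not used in these proofs.

\section{Preliminaries}\label{sec-pre}

We quote the following textbook facts; see \cite[Section 2.9]{Tri83} for (a) and \cite[Chapter 1, Section 11]{LM72} for the rest, negative indices following by duality.

\begin{lem}\label{sob}
\begin{itemize}
\item[(a)] There is an extension operator $E$ that is bounded from $H^q(\R^+)$ to $H^q(\R)$ for all $q\in[-1,\bar s]$. In particular the spaces $H^q(\R^+)$ form a complex interpolation scale.
\item[(b)] Multiplication by the indicator of a half line is bounded on $H^q(\R)$ for $|q|<\frac12$.
\item[(c)] Let $q>-\frac12$ and $f\in H^q(\R^+)$. The extension $\one_{t>0}f$ by zero lies in $H^q(\R)$ if and only if $f^{(k)}(0)=0$ for integers $0\le k<q-\frac12$, and $f^{(k)}\in\cC$ when $k=q-\frac12$ is an integer. Its norm is equivalent to $\|f\|_{H^q(\R^+)}$, with $\|f^{(k)}\|_\cC$ added in the latter case. Also $C_0^\infty(\R^+)$ is dense among the causal elements of $H^q(\R)$.
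\item[(d)] (Hardy) $\|t^{-q}f\|_{L^2(0,1)}\ls\|f\|_{H^q}$ for $0\le q<\frac12$, and $\|t^{-q}(f-f(0))\|_{L^2(0,1)}\ls\|f\|_{H^q}$ for $\frac12<q\le1$.
\end{itemize}
\end{lem}

A shift of $\tau$ by $\tau'$ changes each of our weights by a factor $\ls\la\tau'\ra^C$. Hence multiplication by a $C_0^\infty$ function of $t$ is bounded on $X^s$, $Y^s$, $Z^s$ and $\tH^s$.

We have $|p|\le1$ for $|\xi|\le1$, $|p|\le\frac12\la\tau\ra$ for $|\xi|\le\frac\mu2$, and $|p|\ge\frac34|\xi|^3\ge6\la\tau\ra$ for $|\xi|\ge2\mu$. Therefore
\begin{equation}\label{ell}
L\sim\Lambda^3\quad\text{unless}\quad\max\{1,\tfrac\mu2\}\le|\xi|\le2\mu,\qquad\text{and always}\quad\Lambda\ls\min\{\mu,\la\xi\ra\}\,L^{1/3}.
\end{equation}
On the excepted set we have $|p'|\sim\mu^2$ and $L\ls\mu^3$. Taking $\tau-\alpha p(\xi)$ as the variable there, and using \eqref{ell} elsewhere, we get
\begin{equation}\label{calc}
\int_\R\Lambda^aL^{-c}\,d\xi\ls\mu^{a+1-3\min\{c,1\}}\qquad(0\le a<3c-1,\quad c\ne1).
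\end{equation}

Define $[f]_q=\|\mu^q\wh f\|_{L^2_\tau L^1_\xi}$. By Plancherel's theorem and dominated convergence, $[f]_q$ controls the norm of $f$ in $C_b(\R_x;H^{q/3}(\R_t))$.

\begin{lem}\label{trace}
Let $\cW\phi=\eta\,e^{-tA}\phi$ for $\phi\in\cH^s_x(\R)$. Then
\begin{gather}
[f]_{s+1}\ls\|f\|_{X^s_\alpha},\qquad [f]_{s+1-3\delta}\ls\|f\|_{Y^s_\alpha},\label{tr1}\\
\|w\|_{X^s\cap Z^s}\ls\|w\|_{X^s}+[w_x]_s\ls\|\omega_sL\wh w\|_{L^2},\label{tr2}\\
\|\cW\phi\|_{X^s\cap Z^s}\ls\|\phi\|_{\cH^s_x(\R)}.\label{tr3}
\end{gather}
Moreover $X^s_\alpha\subset C_b(\R_t;H^s(\R))$, and $[f]_0\ls\|f\|_{Y_\alpha^{-\rho}}$.
\end{lem}

\begin{proof}
Since $\omega_s^{-1}\le\mu^{-s-\rho}\Lambda^\rho$, the Cauchy-Schwarz inequality in $\xi$ and \eqref{calc} with $a=2\rho$, $c=1\pm2\delta$ give \eqref{tr1}. The bound for $[f]_0$ follows because $1-\rho-3\delta>0$. The Cauchy-Schwarz inequality in $\tau$ and $\omega_s\ge\la\xi\ra^s$ give the embedding of $X^s_\alpha$. These facts prove the first inequality in \eqref{tr2}. The second follows from \eqref{tr1} and $|\xi|\ls\mu L^{1/3}$. Finally, each component of $\cW\phi$ has Fourier transform $\wh\eta(\tau-\alpha p(\xi))\wh\phi(\xi)$, and $\omega_s\ls\la\xi\ra^sL^{(s+\rho)/3}$ by \eqref{ell}. So \eqref{tr2} gives \eqref{tr3}.
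\end{proof}

The next lemma is needed only for the indices at which \eqref{c2} applies.

\begin{lem}\label{corner}
$\|f(x,0)-f(0,x^3)\|_{\cC}\ls\|f\|_{X^{1/2}_\alpha}$.
\end{lem}

\begin{proof}
By Lemma \ref{trace}, $\|f\|_{X^q_\alpha}$ controls $f(\cdot,0)$ in $H^q$ and $f(0,\cdot)$ in $H^{(q+1)/3}$. Hardy's inequalities and the substitution $t=x^3$ give
\[
\big\|x^{-q}\big(f(x,0)-f(0,x^3)\big)\big\|_{L^2(0,1)}\ls\|f\|_{X^q_\alpha},\qquad q=0,1.
\]
For $q=1$ we have subtracted $f(0,0)$ from both terms, $f$ being continuous. Interpolation of weighted $L^2$ spaces gives the case $q=\frac12$.
\end{proof}

\section{Linear problems}\label{sec-lin}

Both proofs in this section use the energy identity. If $y_t+ay+\alpha(y_{xxx}+\beta y_x)=0$ on $x>0$, with $a$ real and $y\in C_tH^3\cap C^1_tL^2$, then
\begin{equation}\label{energy}
\Big(\frac d{dt}+2a\Big)\|y\|^2_{L^2(\R^+)}=\alpha\big(2\re(y_{xx}\bar y)-|y_x|^2+\beta|y|^2\big)\big|_{x=0}.
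\end{equation}

\subsection{The boundary operator}

\begin{proof}[\bf Proof of Proposition \ref{bdr}]
We construct a bounded operator $\cS_0:\tH^s\to Z^s$ such that $\cS_0g$ is causal, $(\p_t+1+A)\cS_0g=0$ for $x>0$, and $\gamma\cS_0g=g$. Then $\cS g=\eta e^t\cS_0(\eta e^{-t}g)$ has the required properties.

\smallskip\noindent\emph{The roots.} For $\re\lambda\ge1$ consider
\[
r^3+\beta r+\alpha\lambda=0.
\]
Each root has $|r|\le2|\lambda|^{1/3}$. The product of the roots has modulus $|\lambda|$, and the discriminant has modulus $|4\beta^3+27\lambda^2|\ge23|\lambda|^2$. So the roots and their differences all have modulus $\sim|\lambda|^{1/3}$, and the roots are holomorphic in $\lambda$. None is purely imaginary. For real $\lambda$ there is one real root, of sign $-\alpha$, and the three roots sum to zero. Hence, for all $\lambda$, the half plane $\re r<0$ contains one root $r_0$ when $\alpha=1$, and two roots $r_1,r_2$ when $\alpha=-1$.

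\smallskip\noindent\emph{The extension.} Let $r$ be one of $r_0,r_1,r_2$. Let $\kappa$ be the principal cube root of $\lambda$, so that $|\arg\kappa|\le\frac\pi6$ and $|\kappa-i\xi|\sim|\kappa|+|\xi|$. Define $e_r(x)$ by
\begin{equation}\label{ext}
\wh{e_r}(\xi)=\frac1{i\xi-r}\cdot\frac{i\xi}r\Big(\frac{\kappa-r}{\kappa-i\xi}\Big)^{\bar s+3}.
\end{equation}
The first factor is the transform of $\one_{x>0}e^{rx}$. The difference $\wh{e_r}-(i\xi-r)^{-1}$ is a rational function of $i\xi$ that vanishes at infinity and has its only pole at $\kappa$. It is therefore a combination of the transforms of the functions $\one_{x<0}x^ke^{\kappa x}$. Thus $e_r(x)=e^{rx}$ for $x>0$.

The product of $|i\xi-r|$ over the three roots of the cubic is $|\lambda-i\alpha p(\xi)|$. Consequently $|i\xi-r|\gs|\lambda-i\alpha p(\xi)|(|\kappa|+|\xi|)^{-2}$, and
\begin{equation}\label{extbd}
|\wh{e_r}(\xi)|\ls\frac{|\kappa|\,|\xi|}{|\lambda-i\alpha p(\xi)|}\Big(\frac{|\kappa|}{|\kappa|+|\xi|}\Big)^{\bar s+1}.
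\end{equation}

Now take $\lambda=1+i\tau$, so that $|\kappa|=\mu$ and $|\lambda-i\alpha p|=L$. Define $\cS_0$ by
\[
\wh{\cS_0g}=\big(c_0\wh{e_{r_0}},\ c_1\wh{e_{r_1}}+c_2\wh{e_{r_2}}\big),\qquad
c_0=\wh{g_1},\quad c_1+c_2=\wh{g_2},\quad r_1c_1+r_2c_2-r_0c_0=\wh{g_3}.
\]
The equation on $x>0$ and the boundary conditions hold by construction. The formula is symmetric in $r_1,r_2$, so it maps real $g$ to real functions. The separation of the roots gives $|c_l|\ls|\wh{g_1}|+|\wh{g_2}|+\mu^{-1}|\wh{g_3}|$, hence $\|\mu^{s+1}c_l\|_{L^2}\ls\|g\|_{\cH^s_t}$. For boundedness it is thus enough to take one term, $\wh y=c(\tau)\wh{e_r}(\xi)$ with $c\in C_0^\infty(\R)$, and to bound the norms in the definition of $Z^s$ by $\|\mu^{s+1}c\|_{L^2}$.

\smallskip\noindent\emph{The norm of $Y^s_\alpha$.} Since $\omega_s|\xi|\le\Lambda^{s+1}$, \eqref{extbd} gives $\omega_s|\wh{e_r}|\ls\mu^{s+2}L^{-1}$. It remains to see that $\|L^{b(\xi)-1}\|_{L^2_\xi}\ls\mu^{-1}$. On $|\xi|>1$ this is \eqref{calc}, and on $|\xi|\le1$ it follows from $L\sim\mu^3$.

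\smallskip\noindent\emph{The traces at fixed $x$.} For $x\ge0$,
\begin{equation}\label{mode}
y(x,t)=\frac1{2\pi}\int_\R e^{i\tau t+rx}c(\tau)\,d\tau .
\end{equation}
The bounds for $y(x,\cdot)$ and $y_x(x,\cdot)$ follow from $|e^{rx}|\le1$ and $|r|\sim\mu$, and continuity in $x$ from dominated convergence.

\smallskip\noindent\emph{The trace at fixed $t$.} The function \eqref{mode} is smooth and rapidly decreasing on $x\geq0$. Integrate \eqref{energy}, with $a=1$, over $(-\infty,t)$ and use Lemma \ref{sob}(b):
\[
\|y(t)\|^2_{L^2(\R^+)}\ls\|y_{xx}(0,\cdot)\|_{H^{-1/3}}\|\one_{(-\infty,t)}y(0,\cdot)\|_{H^{1/3}}+\|y_x(0,\cdot)\|_{L^2}^2+\|y(0,\cdot)\|_{L^2}^2\ls\|\mu c\|_{L^2}^2.
\]
Replacing $c$ by $r^kc$ turns \eqref{mode} into $\p_x^ky$, and for $k=-1$ into a primitive of $y$. Hence $\|y(t)\|_{H^q(\R^+)}\ls\|\mu^{q+1}c\|_{L^2}$ uniformly in $t$ for $q=-1$ and $q=\bar s$, and by interpolation for $q=s$. Continuity in $t$ is clear for $c\in C_0^\infty$ and passes to the limit.

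\smallskip\noindent\emph{Causality.} By density let $g\in C_0^\infty(\R^+)^3$. Then $\wh g=\int_0^\infty e^{-(\lambda-1)t}g\,dt$ is holomorphic and rapidly decreasing in $\re\lambda\ge1$. By \eqref{extbd} the same is true of $\wh{\cS_0g}$ for each fixed $\xi$. Moving the line of integration to $\re\lambda\to+\infty$ shows that $\cS_0g=0$ for $t<0$.
\end{proof}

\subsection{Uniqueness for the linear problem}

\begin{proof}[\bf Proof of Proposition \ref{linuniq}]
First, if $f$ and $f'''+\beta f'$ lie in $H^q(\R^+)$, then $f\in H^{q+3}(\R^+)$. Indeed, $\p_x^3+\beta\p_x+1$ maps $H^{q+3}(\R)$ onto $H^q(\R)$. So $f$ differs from an element of $H^{q+3}(\R^+)$ by a tempered solution of $f'''+\beta f'+f=0$ on $\R^+$, which is a decaying exponential. The corresponding norm bound follows from the closed graph theorem.

Put $V(t)=\int_0^t(t-t')y(t')\,dt'\in C^2([0,T];\cH^{-1}_x(\R^+))$. Then $AV_t=-V_{tt}$ and $AV=-V_t$, so $V\in C^1([0,T];\cH^2_x)\cap C([0,T];\cH_x^5)$. The $C^1$ function $\gamma V$ vanishes at $t=0$ together with its derivative. Letting $x\to0$ in $\p_t^2BV=By$ gives $(\gamma V)''=\gamma y=0$ as distributions on $(0,T)$. Hence $\gamma V=0$. Adding the identities \eqref{energy} for the two components of $V$, we find
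\[
\frac d{dt}\|V\|_{L^2}^2=|\p_xV_2(0,t)|^2-|\p_xV_1(0,t)|^2=0.
\]
Thus $V=0$, and so $y=0$ in $\Omega_T$.
\end{proof}

\section{Bilinear estimates}\label{sec-bil}

\begin{lem}\label{bil}
For any signs $\alpha_1,\alpha_2,\alpha_3$,
\[
\big\|\la\xi\ra^{-\rho}L_{\alpha_3}^{-1/2+\delta}\,\xi\,\wh{f_1f_2}\big\|_{L^2}\ls\|f_1\|_{Y^{-\rho}_{\alpha_1}}\|f_2\|_{Y_{\alpha_2}^{-\rho}}.
\]
\end{lem}

\begin{proof}
On the set $\Gamma=\{\sum_{n=1}^3\xi_n=\sum_{n=1}^3\tau_n=0\}$ write $\sigma_n=\tau_n-\alpha_np(\xi_n)$ and $L_n=\la\sigma_n\ra$. By duality, and since $p$ is odd, we must prove for $F_n\ge0$ that
\begin{equation}\label{tri}
\int_\Gamma\frac{\fm\,\prod_nF_n(\xi_n,\tau_n)}{L_1^{b(\xi_1)}L_2^{b(\xi_2)}L_3^{1/2-\delta}}\ls\prod_n\|F_n\|_{L^2},\qquad
\fm=\frac{|\xi_3|\la\xi_1\ra^\rho\la\xi_2\ra^\rho}{\la\xi_3\ra^\rho}.
\end{equation}
Let $N=\max|\xi_n|$ and $K=\min|\xi_n|$. The two largest of the $|\xi_n|$ are at least $N/2$.

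\smallskip\noindent\emph{Reduction.} Suppose that on some part of $\Gamma$, for some labelling $\{i,j,k\}=\{1,2,3\}$, the kernel in \eqref{tri} is $\ls M(L_iL_j)^{-1/2-\delta}$, where $M$ depends only on $\xi_1,\xi_2,\xi_3$. For fixed $(\xi_k,\tau_k)$, the sum $\sigma_i+\sigma_j$ is a polynomial $P(\xi_i)$ of degree at most $3$, with
\[
P'=\alpha_jp'(\xi_j)-\alpha_ip'(\xi_i),\qquad\int_\R(L_iL_j)^{-1-2\delta}d\tau_i\ls\la P\ra^{-1-2\delta}.
\]
Apply the Cauchy-Schwarz inequality in $(\xi_i,\tau_i)$ and then in $(\xi_k,\tau_k)$. This proves \eqref{tri} on the given part, provided that the integral $\int M^2\la P\ra^{-1-2\delta}d\xi_i$ over the relevant $\xi_i$ is bounded uniformly in $(\xi_k,\tau_k)$. Each of the following conditions ensures this:
\[
\text{(a)}\ \ M\ls1\text{ and }N\le10;\qquad\text{(b)}\ \ M^2\ls|P'|;\qquad\text{(c)}\ \ M^2\ls|\xi_k|^{1/2}\text{ and }\alpha_i=\alpha_j.
\]
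For (b), take $P$ as the variable on each of its at most three intervals of monotonicity. For (c), $P$ is quadratic with leading coefficient $\pm3\xi_k$. Completing the square bounds the integral by a multiple of $\sup_c\int|y|^{-1/2}\la y+c\ra^{-1-2\delta}dy<\infty$.

\smallskip\noindent\emph{Two algebraic facts.} Let $N>10$. For every labelling, one of the following holds:
\[
\text{(I)}\ \ |P'|\gs|\xi_k|N;\qquad\qquad\text{(II)}\ \ \alpha_i=\alpha_j\text{ and }K\ge N/4.
\]
Indeed, if $\alpha_i\ne\alpha_j$ then $|P'|=3(\xi_i^2+\xi_j^2)-2\beta\ge N^2$. If $\alpha_i=\alpha_j$ then $|P'|=3|\xi_k||\xi_i-\xi_j|$, so (I) holds unless $|\xi_i-\xi_j|<N/2$. In that event $\xi_i$ and $\xi_j$ have the same sign and $|\xi_i+\xi_j|=N$, which gives (II).

The second fact is
\begin{equation}\label{res}
\max_nL_n\gs|\sigma_1+\sigma_2+\sigma_3|\gs KN^2.
\end{equation}
If the three signs agree, the middle term is $3|\xi_1\xi_2\xi_3|$. Otherwise let $\alpha_l$ be the sign that occurs once, and let $\xi',\xi''$ be the other two frequencies. The middle term is then $|\xi_l|\,|2\xi'^2+\xi'\xi''+2\xi''^2-2\beta|\ge K(\frac34N^2-2)$.

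\smallskip\noindent{\bf Case 1:} $N>10$ and $\min\{|\xi_1|,|\xi_2|\}\le1$. By symmetry let $|\xi_1|\le1$. Take $i=1$ and $\{j,k\}=\{2,3\}$ with $L_j\le L_k$. The denominator in \eqref{tri} is at least $L_1^{1/2+\delta}L_j^{1-2\delta}$, and $\fm\ls N$, so we may take $M=N$. Here $|\xi_k|\sim N$ and (II) is impossible. So (I) gives (b).

\smallskip
In the other cases choose $k$ with $L_k=\max L_n$. The denominator in \eqref{tri} is then at least $(L_iL_j)^{1/2+\delta}L_k^{1/2-5\delta}$.

\smallskip\noindent{\bf Case 2:} $N\le10$. Then (a) holds.

\smallskip\noindent{\bf Case 3:} $N>10$ and $|\xi_1|,|\xi_2|>1$. By \eqref{res} and the choice of $\delta$, we have $L_k^{1-10\delta}\gs KN^{2-30\delta}=KN^{2\rho+1/2}$. So we may take
\[
M^2=\fm^2K^{-1}N^{-2\rho-1/2}.
\]
We also have $\fm\ls KN^{2\rho}$. This is clear if $K=|\xi_3|$. Otherwise $K>1$ and $\fm\sim K^\rho N$, and we use $\frac12\le\rho<1$. Under (I), therefore, $M^2\ls KN^{2\rho-1/2}\le|\xi_k|N$, and (b) holds. Under (II), $\fm\sim N^{1+\rho}$ and $M^2\sim N^{1/2}\sim|\xi_k|^{1/2}$, and (c) holds.
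\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{duh}]
Let $f_1\in Y^s_{\alpha_1}$ and $f_2\in Y^s_{\alpha_2}$, and put
\[
\Pi=\|f_1\|_{Y^s_{\alpha_1}}\|f_2\|_{Y^{-\rho}_{\alpha_2}}+\|f_1\|_{Y^{-\rho}_{\alpha_1}}\|f_2\|_{Y^s_{\alpha_2}},\qquad
\wh U=\frac{i\xi\,\wh{f_1f_2}}{1+i(\tau-\alpha p(\xi))}.
\]
We claim that
\begin{equation}\label{claim}
\|U\|_{X^s_\alpha}+[U_x]_s\ls\Pi.
\end{equation}
We may assume $\wh{f_1},\wh{f_2}\ge0$. Since $s+\rho\ge0$,
\[
\Lambda(\xi_1+\xi_2,\tau_1+\tau_2)^{s+\rho}\ls\Lambda(\xi_1,\tau_1)^{s+\rho}+\Lambda(\xi_2,\tau_2)^{s+\rho}.
\]
So the bound for $\|U\|_{X^s_\alpha}$ follows from Lemma \ref{bil}. Next, $|\xi\wh U|\le2\mu|\wh U|$ for $|\xi|\le2\mu$, while $|\xi\wh U|\ls\mu^{-1}|\wh{f_1f_2}|$ for $|\xi|>2\mu$ by \eqref{ell}. Hence
\[
[U_x]_s\ls[U]_{s+1}+[f_1f_2]_{s-1}.
\]
The first term is $\ls\Pi$ by \eqref{tr1}. For the second let $q=s+1-3\delta>0$. Young's inequality in $\xi$, the Cauchy-Schwarz inequality in $\tau$, and \eqref{tr1} give
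\[
\sup_\tau\mu^q\|\wh{f_1f_2}(\cdot,\tau)\|_{L^1_\xi}\ls[f_1]_q[f_2]_0+[f_1]_0[f_2]_q\ls\Pi.
\]
As $\mu^{s-1-q}=\la\tau\ra^{-2/3+\delta}$ is square integrable, \eqref{claim} follows.

Let $(\p_t+1+A)^{-1}$ be the multiplier with symbol $(1+i(\tau-\alpha p))^{-1}$ on each component. It sends $F$ to $\int_0^\infty e^{-\theta}e^{-\theta A}F(t-\theta)\,d\theta$, so it preserves causality. Define
\[
\cG(y,z)=\eta e^t(\p_t+1+A)^{-1}\p_xQ(\eta e^{-t}y,z),\qquad\cD(y,z)=\cG(y,z)-\cW\big(\cG(y,z)|_{t=0}\big).
\]
The equation and the initial condition hold by construction. The bound \eqref{tame} follows from \eqref{claim} and Lemma \ref{trace}. If $z$ is causal, then $\cG(y,z)$ is causal and continuous in $t$. It therefore vanishes at $t=0$, and $\cD(y,z)=\cG(y,z)$.
\end{proof}

\section{Well-posedness}\label{sec-wp}

Define
\[
\cK(y,z)=\cD(y,z)-\cS\big(\one_{t>0}\,\gamma\cD(y,z)\big).
\]
This function solves $(\p_t+A)\cK=\p_xQ(y,z)$ in $\Omega_1$ with zero initial and boundary values. By Lemma \ref{sob}(b),
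\begin{equation}\label{K}
\|\cK(y,z)\|_{Z^{-\rho}}\ls\|y\|_{Y^{-\rho}}\|z\|_{Y^{-\rho}}.
\end{equation}
If $z$ is causal, the factor $\one_{t>0}$ has no effect. In that case $\cK(y,z)$ is causal, and its $Z^s$ norm is bounded by the right side of \eqref{tame} for every $s\in[-\rho,\bar s]$.

\begin{proof}[\bf Proof of Theorem \ref{constr}]
We seek $w=W+z$, where $z$ is causal and
\[
W=\cW\phi+\cD(W,W),\qquad z=\cS g+\cK(2W+z,z).
\]
A solution of this system satisfies (i) and (ii), since $Q(w,w)=Q(W,W)+Q(2W+z,z)$. Let $\|\cdot\|_\nu$ be the norm of the space of pairs $U=(W,z)\in(X^\nu\cap Z^\nu)\times Z^\nu$ with $z$ causal. The system reads $U=U_1+\cN(U,U)$, where
\[
U_1=(\cW\phi,\cS g),\qquad\cN(U,U')=\big(\cD(W,W'),\,\cK(2W+z,z')\big).
\]
For the three values of $\nu$ we have $\|U_1\|_\nu\ls\|\phi\|_{\cH^\nu_x}+\|g\|_{\cH^\nu_t}$ and
\[
\|\cN(U,U')\|_\nu\le C\big(\|U\|_\nu\|U'\|_{-\rho}+\|U\|_{-\rho}\|U'\|_\nu\big).
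\]
For $n\ge2$ put $U_n=\sum_{k=1}^{n-1}\cN(U_k,U_{n-k})$. This is a continuous homogeneous polynomial of degree $n$ in $(\phi,g)$. It is a sum of at most $4^{n-1}$ terms, one for each way of bracketing $n$ copies of $U_1$. By induction, each term has norm at most $(2C)^{n-1}\|U_1\|_{-\rho}^n$ at the index $-\rho$, and at most $n(2C\|U_1\|_{-\rho})^{n-1}\|U_1\|_\nu$ at the index $\nu$. For $\eps_0$ small we conclude that
\[
\|U_n\|_\nu\le n2^{1-n}\|U_1\|_\nu .
\]
So $U=\sum U_n$ converges absolutely and solves the system, and its first component depends only on $\phi$. The convergence is locally uniform for complex data. The sum is therefore holomorphic, which proves (iii).
\end{proof}

For data $(\varphi,h)\in\cH^{-\rho}_x(\R^+)\times\cH^{-\rho}_t(\R^+)$ satisfying \eqref{small}, set
\begin{equation}\label{Phi}
W=W(E\varphi),\qquad g=\one_{t>0}(h-\gamma W),\qquad\Phi(\varphi,h)=w(E\varphi,g).
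\end{equation}
For $\eps$ small this makes sense by Lemma \ref{sob}(b). The map $\Phi$ is continuous into $Z^{-\rho}$, it satisfies $\|\Phi(\varphi,h)\|_{Z^{-\rho}}\ls\eps$, and $\Phi(\varphi,h)$ solves \eqref{ibvp} in $\Omega_1$.

\begin{proof}[\bf Proof of Theorem \ref{exist}]
We first show that $g\in\tH^s$. Let $s'=s-3k-m_j\ge\frac12$ and $f=\p_t^kB_jW$. Since $|\xi|\le\Lambda$ and $|\tau|\le\Lambda^3$, we have $f\in X_+^{s'}+X_-^{s'}$. Differentiating the equation for $W$ in $t$ shows that $f(\cdot,0)=B_j\varphi_k$ on $\R^+$. If $s'>\frac12$, then $f$ is continuous on $\R^2$, and \eqref{c1} gives $g_j^{(k)}(0+)=0$. If $s'=\frac12$, then \eqref{c2} and Lemma \ref{corner} give
\begin{equation}\label{gcorner}
g_j^{(k)}(x^3)=\chi_j(x)+f(x,0)-f(0,x^3)\in\cC,
\end{equation}
which is the same as $g_j^{(k)}\in\cC$. Thus $g\in\tH^s$ by Lemma \ref{sob}(c).

Consider the map that sends $g\in\tH^s$ to its restriction to $\R^+$ together with the left sides of \eqref{gcorner}, if there are any. By Lemma \ref{sob}(c) it is an isomorphism onto a closed subspace of a Hilbert space, so it has a bounded left inverse. The function $h-\gamma W$ and the right sides of \eqref{gcorner} are analytic in $(\varphi,h,\chi)$, whether or not the data are compatible. Applying the left inverse, we see that $g\in\tH^s$ is analytic in the sense of Definition \ref{def-lwp}. By Theorem \ref{constr}, so is $\Phi(\varphi,h)\in Z^s$.

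Finally choose $(\phi_n,g^n)\in\cH_x^{\bar s}(\R)\times\tH^{\bar s}$ converging to $(E\varphi,g)$ in $\cH^s_x(\R)\times\tH^s$. For large $n$, the function $w_n=w(\phi_n,g^n)$ is defined and lies in $Z^{\bar s}$. Since $\bar s\ge3$, the equation shows that $w_n$ is a strong solution on $[0,1]$. Moreover $w_n\to\Phi(\varphi,h)$ in $Z^s$, and hence $\gamma w_n\to h$ in $\cH^s_t(0,1)$. So $\Phi(\varphi,h)$ is a mild solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{uniq}]
We show that every mild solution equals $\Phi(\varphi,h)$ in $\Omega_T$. Let $w_n$ be its approximating strong solutions. By the definition of the quotient norm, $\gamma w_n$ has an extension $h^n$ to $\R^+$ with $h^n\to h$ in $\cH^{-\rho}_t(\R^+)$. For large $n$ the data $(w_n(0),h^n)$ satisfy \eqref{small}. Since $\Phi$ is continuous, it is enough to prove the following: \emph{if $w$ is a strong solution on $[0,T]$ with data $(\varphi,h)$ satisfying \eqref{small}, then $w$ equals $w^*=\Phi(\varphi,h)$ in $\Omega_T$.}

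The function $f(t)=e^{tA}Ew(t)$ lies in $C^1([0,T];\cH^0_x(\R))$. For $I=[t_0,t_1]\subset[0,T]$ let $\pi_I(t)$ be the point of $I$ nearest to $t$, and put
\[
w_I(t)=\eta(t)\,e^{-tA}f(\pi_I(t)).
\]
Then $w_I=w$ on $\R^+\times I$, and \eqref{tr2} gives
\begin{equation}\label{wI}
\|w_I\|_{Z^{-\rho}}\ls\|\eta\cdot(f\circ\pi_I)\|_{H^1_tH^{-\rho}_x}\ls\|w(t_0)\|_{\cH_x^{-\rho}(\R^+)}+|I|^{1/2}\sup_t\|f'(t)\|_{L^2}.
\end{equation}

Let $t_0$ be the largest time such that $w=w^*$ on $\R^+\times[0,t_0]$, and suppose $t_0<T$. Then $\|w(t_0)\|_{\cH^{-\rho}_x}\ls\eps$. By \eqref{wI}, if $t_1>t_0$ is close to $t_0$, the function $a=w_I+w^*$ satisfies $\|a\|_{Z^{-\rho}}\ls\eps$, with a constant independent of $w$. For $\eps$ small, \eqref{K} shows that $\cK(a,\cdot)$ has norm at most $\frac12$ on $Z^{-\rho}$.

The difference $d_0=w_{[0,T]}-w^*\in Z^{-\rho}$ has zero initial value on $\R^+$ and zero boundary values on $(0,T)$. As it vanishes in $\Omega_{t_0}$, it satisfies
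\[
(\p_t+A)d_0=\p_xQ(w+w^*,d_0)=\p_xQ(a,d_0)\quad\text{in }\Omega_{t_1}.
\]
Put $d_{n+1}=\cK(a,d_n)$. If $d_n=d_0$ in $\Omega_{t_1}$, then Proposition \ref{linuniq} applies to $d_{n+1}-d_0$ and gives $d_{n+1}=d_0$ there. So all the $d_n$ agree with $d_0$ in $\Omega_{t_1}$. But $d_n\to0$ in $Z^{-\rho}$. Hence $w=w^*$ in $\Omega_{t_1}$, contrary to the choice of $t_0$.
\end{proof}

This completes the proofs of Theorems \ref{scaled} and \ref{main}.

\appendix
\section{The indices $s=\frac12$ and $s=\frac32$}\label{app}

\begin{pro}
Let $\beta=1$, $m\in\{0,1\}$, $s=m+\frac12$ and $c\ne0$. Take $\varphi=0$, with $h=(c\eta,0,0)$ if $m=0$ and $h=(0,0,c\eta)$ if $m=1$. These data satisfy \eqref{c1}, but \eqref{ibvp} has no mild solution in $C([0,T];\cH^s_x(\R^+))$ for any $T>0$.
\end{pro}

\begin{proof}
Write the equation as $w_t+Jw_{xxx}=F_x$ with $F=Q(w,w)-Jw$. For $\zeta\in C_0^\infty([0,1))$ with $\zeta(0)=0$, a strong solution satisfies
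\begin{equation}\label{weak}
\frac d{dt}\int w\zeta\,dx=\int(Jw\zeta'''-F\zeta')\,dx+J(w\zeta''-w_x\zeta')\big|_{x=0}.
\end{equation}
We use this in two ways. If $\zeta\in C_0^\infty(0,1)$, the boundary term is absent. If $\zeta=x^{2-m}/(2-m)$ near $0$, we add the two components, and the boundary term becomes $h_1-h_2$ for $m=0$ and $h_3$ for $m=1$. Since $H^{1/2}\subset L^4$, both identities pass to mild solutions, with $F\in C_tL^2_x$.

Suppose $w$ is a mild solution. The functions $w^\ell=\ell^{-m}w(\ell x,\ell^3t)$ and $F^\ell=\ell^{2-m}F(\ell x,\ell^3t)$ satisfy the same two identities, the second with boundary term $c$. Below, $o(1)$ refers to $\ell\to0$, uniformly for $0\le t\le1$. We have $\|F^\ell(t)\|_{L^2}\ls\ell^{3/2-m}=o(1)$. The Gagliardo seminorm of $H^{1/2}(\R^+)$ is invariant under dilation, and it controls the distance to the constants in $L^2(0,1)$. Apply this to $\p_x^mw^\ell$. Since $\|w(\ell^3t)\|_{\cH^s_x}=o(1)$, there are polynomials $q^\ell(t)$ in $x$, of degree at most $m$, with
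\[
\|w^\ell(t)-q^\ell(t)\|_{L^2(0,1)}=o(1).
\]
For $\zeta\in C_0^\infty(0,1)$ we have $\int q^\ell\zeta'''=0$. The first identity then gives $\int w^\ell(t)\zeta=o(1)$, and so $\int q^\ell(t)\zeta=o(1)$. The polynomials lie in a space of finite dimension, so $q^\ell=o(1)$. Hence $\|w^\ell(t)\|_{L^2(0,1)}=o(1)$. Integrating the second identity over $0\le t\le1$ now gives $c=o(1)$, a contradiction.
\end{proof}

The function $\eta$ is a limit in $H^{1/2}(\R^+)$ of functions in $C_0^\infty(\R^+)$, and limits of mild solutions with convergent data are mild. Taking $c$ small, we see that the solution map cannot be Lipschitz near $0$ in the norm of $\cH^s_x\times\cH^s_t$ alone. So the variable $\chi$ cannot be dropped from Definition \ref{def-lwp} at these two indices either.

\end{document}
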